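# Half-dimensional abelian subvarieties of toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Ven proved that no abelian $d$-fold embeds in $\mathbb P^{2d}$ when $d\ge3$. We extend this, for simple abelian varieties, to every smooth toric variety of dimension $2d$. The only simple abelian surfaces in smooth toric fourfolds are the Horrocks–Mumford surfaces and their quotients of order five. We also classify, for all $d$, the abelian $d$-folds in products of projective spaces of dimension $2d$, and we determine which toric fourfolds of Picard number two contain a totally nondegenerate abelian surface. The main tool is a refinement of the double point formula, obtained by translating the boundary divisors.

## 1. Introduction

We work over $\mathbb C$. Every abelian $d$-fold embeds in $\mathbb P^{2d+1}$. By Van de Ven [V], those in $\mathbb P^{2d}$ are the plane cubics and the surfaces of degree 10 in $\mathbb P^4$, which come from the Horrocks–Mumford bundle [HM]. Other ambient spaces of dimension $2d$ have been studied case by case.

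* Hulek [H] showed that abelian surfaces in $\mathbb P^2\times\mathbb P^2$ are products of cubics. Lange [L], following Hulek, constructed abelian surfaces in $\mathbb P^1\times\mathbb P^3$.
* Birkenhake [B] treated threefolds in products of two projective spaces, and Bauer and Szemberg [BS] treated $(\mathbb P^2)^3$. Fuentes García [FG] treated quadrics.
* Sankaran [S1] posed the problem for toric fourfolds of Picard number two and settled the $\mathbb P^1$-bundles and $\mathbb P^3$-bundles. The $\mathbb P^2$-bundles over $\mathbb P^2$ remained open. The example claimed in one of them rests on a miscalculation found by Kajiwara; [S2] corrects this and excludes the three nontrivial Fano bundles.
* Kajiwara [K], Sato [Sa] and Sankaran [S2] settled most toric Fano fourfolds.

The standard tool is the single equation $[A]^2=c_d(X)\cdot[A]$. We replace it by an identity of differential forms, which gives results in all dimensions. Note that $2d$ is the smallest possible dimension of a smooth toric variety containing an abelian $d$-fold (Lemma 4).

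**Theorem 1.** *Let $A$ be an abelian variety of dimension $d\ge2$ in a smooth toric variety $X$ of dimension $2d$. Assume that $A$ is simple, or more generally that every invariant prime divisor meeting $A$ is ample on $A$. Then $d=2$, and an invariant open neighbourhood of $A$ is an open subset of $\mathbb P^4$ or of $\mathbb P^4/\mu_5$, where $\mu_5$ has weights $0,1,2,3,4$. Correspondingly, $A$ is a Horrocks–Mumford surface or a quotient of one by translations of order five.*

*Consequently, a simple abelian variety of dimension $d\ge2$ embeds in a smooth toric $2d$-fold if and only if it is a surface with a polarization of type $(1,5)$ or $(1,1)$.*

For products of projective spaces we need no hypothesis on $A$. The answer uses two definitions.

A **self-dual system** of dimension $m$ is an abelian $m$-fold $Z$ with an injective homomorphism $(p_j):Z\to E_1\times\dots\times E_{2m}$ to a product of elliptic curves, with the following property. Call an $m$-subset $\sigma$ a *basis* if $p_\sigma:Z\to\prod_{j\in\sigma}E_j$ is surjective. Then for every basis, both $p_\sigma$ and the complementary projection $p_{\sigma^c}$ are isomorphisms.

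A **block** over an elliptic curve $E$ is a triple $(A',\pi,f)$ of one of two kinds:

* $A'=E$, $\pi=\mathrm{id}$, and $f:E\to\mathbb P^1$ has degree 2.
* $A'$ is an abelian surface, $\pi:A'\to E$ is a quotient with connected kernel $B$, and $f:A'\to\mathbb P^3$ is given by a complete linear system $|L|$ with $L^2=8$ and $L\cdot B=3$.

Let $E_\omega=\mathbb C/\mathbb Z[\omega]$, where $\omega$ is a primitive cube root of unity.

**Theorem 2.** *Let $X=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_k}$, with all $n_i\ge1$ and $\sum n_i=2d$.*

*(a) $X$ contains an abelian $d$-fold if and only if all $n_i\le4$.*

*(b) Every abelian $d$-fold in $X$ is the product of a cubic in each factor $\mathbb P^2$, a Horrocks–Mumford surface in each factor $\mathbb P^4$, and a fibre product*
$$A_0=Z\times_{\prod E_j}\prod A_j\ \xrightarrow{\ (f_j)\ }\ \prod_{n_j\ \mathrm{odd}}\mathbb P^{n_j},$$
*where $Z$ is a self-dual system and $(A_j,\pi_j,f_j)$ is a block over $E_j$.*

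*(c) Conversely, take any self-dual system and any blocks whose maps to $\mathbb P^3$ are birational onto their images. Such blocks exist over every elliptic curve. After composing the $f_j$ with general translations, the displayed map is an embedding.*

*(d) Every self-dual system is a product of diagonals $E\subset E\times E$ and a system with all $E_j\cong E_\omega$. Over $E_\omega$ there are indecomposable systems of every dimension.*

For $m=1$ one obtains curves of type $(2,2)$, Lange's surfaces, and threefolds in $\mathbb P^3\times\mathbb P^3$, which belong to the setting of [B]. Part (d) gives embeddings $E_\omega^d\subset(\mathbb P^1)^{2d}$, for every $d$, that are not products of smaller embeddings.

Finally we answer the question of [S1].

**Theorem 3.** *A smooth complete toric fourfold of Picard number two contains a totally nondegenerate abelian surface (one meeting every invariant divisor) if and only if it is $\mathbb P^1\times\mathbb P^3$ or $\mathbb P^2\times\mathbb P^2$.*

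We do not classify non-simple abelian varieties in arbitrary toric varieties.

## 2. The refined double point formula

### Standard facts

The class of an effective divisor $D$ on an abelian variety $A$ is a semipositive Hermitian form on $V=T_0A$. Its kernel is tangent to an abelian subvariety $K$, and $D$ is pulled back from an ample divisor on $A/K$. An ample divisor on an abelian $d$-fold has $D^d=d!\,h^0(D)$. See [BL]. By the Khovanskii–Teissier inequality, any product of $d$ ample divisors is therefore at least $d!$.

A smooth toric variety has a smooth toric completion, so we may take $X$ complete. Let $v_\rho\in N$ be its primitive ray generators and $X_\rho$ its invariant prime divisors. The $X_\rho$ generate the Chow ring, and $c_d(X)=e_d(X_\rho)$, the elementary symmetric polynomial. We write $x_\sigma=\prod_{\rho\in\sigma}x_\rho$.

The displacement rule of Fulton and Sturmfels [FS] says that, for generic $v\in N_{\mathbb R}$,
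$$[\Delta_X]=\sum|\det(\sigma,\tau)|\;X_\sigma\times X_\tau\quad\text{in }CH^*(X\times X).\tag{1}$$
The sum is over pairs of cones of complementary dimension with $v\in\operatorname{cone}\sigma-\operatorname{cone}\tau$.

We also use the description of morphisms due to Oda and Sankaran [S1, Theorem 2.1]; see also Cox [C]. A morphism from a smooth variety to $X$ whose image meets the torus is equivalent to the following data:

* effective divisors $D_\rho$, such that those indexed by a set of rays not spanning a cone have empty intersection;
* a homomorphism $\varepsilon$ from $N^\vee$ to the nonzero rational functions, with $\operatorname{div}\varepsilon(m)=\sum\langle m,v_\rho\rangle D_\rho$.

The $D_\rho$ are then the pullbacks of the $X_\rho$.

**Lemma 4.** *If a smooth toric variety $X$ contains an abelian $d$-fold $A$, then $\dim X\ge2d$. If equality holds, no automorphism of $X$ carries $A$ into an invariant divisor.*

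*Proof.* Replacing $X$ by an orbit closure, assume that $A$ meets the torus, and put $D_\rho=X_\rho|_A$. The divisor $L=\sum D_\rho$ has affine complement, so it is ample.

Choose a maximal set $\sigma$ with $D_\sigma\ne0$ in cohomology. It spans a cone, so each $D_\rho$ with $\rho\in\sigma$ is linearly equivalent to a combination of those outside $\sigma$. By maximality $D_\sigma L=0$. The class $D_\sigma$ is effective, as one sees by intersecting general translates, so $|\sigma|=d$.

Since $T_A$ is trivial, $c_d(N_{A/X})=e_d(D_\rho)>0$, and the normal bundle has rank at least $d$. For the last assertion, invariant prime divisors are themselves smooth toric varieties. ∎

From now on $\dim X=2d$, and $H_\rho$ is the Hermitian form of $D_\rho=X_\rho|_A$. We identify the cohomology of an abelian variety with its invariant forms and write
$$[D_\rho]=H_\rho(dx,d\bar x)=\sum_{j,k} H_{\rho,jk}\,dx_j\,d\bar x_k,$$
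absorbing the usual constant into $d\bar x_k$. Put
$$\mathfrak g=\Big\{t=(t_\rho)\ :\ t_\rho\in V,\ \ \sum_\rho v_\rho\otimes H_\rho(t_\rho,\cdot)=0\Big\}.$$
In the exterior algebra generated by $dx,d\bar x,dy,d\bar y$ and the complex linear forms $dt$ on $\mathfrak g$, define
$$\xi_\rho=H_\rho(dx+dt_\rho,\,d\bar x),\qquad \eta_\rho=H_\rho(dy+dt_\rho,\,d\bar y).$$

**Proposition 5.** *The $\xi_\rho$ satisfy every relation satisfied by the $X_\rho$ in $CH^*(X)$. If a polynomial $\delta$ expresses $[\Delta_X]$ in the invariant divisors of the two factors, then*
$$\delta(\xi,\eta)=[\Delta_A]\;e_d(\xi).\tag{2}$$

Here $[\Delta_A]$ is a constant multiple of $\prod_j(dy_j-dx_j)(d\bar y_j-d\bar x_j)$. Since (2) is an identity in an exterior algebra, we may substitute for holomorphic generators while leaving the antiholomorphic ones unchanged. The proof uses Mumford's idea of testing families of zero-cycles against holomorphic forms [M], in the manner of Bloch and Srinivas [BlS].

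*Proof.* Consider the tuples $(t_\rho)$ of points of $A$ such that $\sum\langle m,v_\rho\rangle(D_\rho-t_\rho)\sim0$ for all $m\in N^\vee$. By the theorem of the square they form a closed subgroup. Its identity component $G$ is an abelian variety with tangent space $\mathfrak g$. On $G\times A$ put
$$\mathcal D_\rho=\{(t,x):x+t_\rho\in D_\rho\}.$$

By the seesaw theorem, each $\sum\langle m,v_\rho\rangle\mathcal D_\rho$ is linearly equivalent to a pullback from $G$. It is thus principal over a Zariski neighbourhood $U$ of $0$. For $m$ in a basis of $N^\vee$, choose a defining function $\varepsilon(m)$ that restricts at $t=0$ to the character $\chi^m|_A$.

Empty intersections of the $D_\rho$ remain empty nearby, by properness. After shrinking $U$ we therefore get a morphism $F:U\times A\to X$ with $F^*X_\rho=\mathcal D_\rho$ and $F_0$ the given embedding. Shrinking again, every $F_t$ is an embedding.

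The inverse image of $\Delta_X$ under $(t,x,y)\mapsto(F_t(x),F_t(y))$ is then $U\times\Delta_A$ as a scheme. The excess bundle is $F^*T_X$ modulo a trivial subbundle of rank $d$. The excess intersection formula [F, Theorem 6.3] gives
$$\delta(\mathcal D(x),\mathcal D(y))=[\Delta_A]\,e_d(\mathcal D(x))\quad\text{in }CH^{2d}(U\times A\times A).$$

On $G\times A\times A$, the difference of the two sides is thus represented by a cycle lying over $G\setminus U$. Let $\Xi$ be its cohomology class and $\bar\Omega_G$ the antiholomorphic volume form of $G$. This form vanishes on the cycle, so $\int\Xi\,\bar\Omega_G\,\alpha=0$ for every invariant form $\alpha$. Hence $\Xi\,\bar\Omega_G=0$. This says that $\Xi$ vanishes when all $d\bar t$ are set to zero, which is (2). The same argument applies to the pullback of any relation in $CH^*(X)$. ∎

**Corollary 6.** *Let $H'_\rho$ be Hermitian forms on $V$ with $\ker H'_\rho\supseteq\ker H_\rho$ and $\sum v_\rho\otimes H'_\rho=0$. If a polynomial $\gamma$ of degree $d$ expresses $[A]$ in the $X_\rho$, then $\gamma(H')=e_d(H')$.*

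*Proof.* Integrating (2) over the second copy of $A$ gives $\gamma(\xi)=e_d(\xi)$. The hypotheses provide a linear map $\lambda:V\to\mathfrak g$ with $H'_\rho=H_\rho(\lambda_\rho\cdot,\cdot)$. Since $\mathfrak g$ contains the diagonal copy of $V$, we may substitute $dt_\rho=\lambda_\rho dx-dx$. ∎

The classical equation is the case $H'=H$.

## 3. Proof of Theorem 1

Let $P$ be the set of rays with $D_\rho\ne0$. These divisors are ample, so any $d$ rays of $P$ span a cone. Since $[A]^2=e_d(D_\rho)>0$, formula (1) shows that $P$ spans $N_{\mathbb R}$. Put
$$R=\Big\{b\in\mathbb R^P:\sum b_\rho v_\rho=0\Big\},\qquad r=\dim R=|P|-2d.$$
Let $R_+\subset R$ be the cone of nonnegative vectors. It contains the strictly positive vector $(H_\rho(z,z))$ for $z\ne0$, so it has dimension $r\ge1$. We write $u_\rho$ for the coordinate functions on $R$.

Cones with no common ray meet only at $0$. Hence:

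$(*)$ *Every nonzero $b\in R$ has at least $d+1$ positive entries or at least $d+1$ negative entries.*

These two conditions are open and are exchanged by $b\mapsto-b$. A punctured plane is connected, so every plane in $R$ contains a vector satisfying both. In particular, $2d+1$ rays cannot support two independent relations. So any $2d+1$ rays of $P$ span $N_{\mathbb R}$.

For generic $v$, let $\mathcal K(v)$ be the set of pairs $(\sigma,\tau)$ of $d$-subsets of $P$ occurring in (1), and put
$$Q(p,q)=\sum_{\mathcal K(v)}|\det(\sigma,\tau)|\,p_\sigma q_\tau.$$
A product of more than $d$ of the $\xi_\rho$, or of the $\eta_\rho$, vanishes. So the left side of (2) is $Q(\xi,\eta)$. Corollary 6, with $H'_\rho=b_\rho H_0$ for a fixed positive definite $H_0$, gives
$$e_d(b)=\sum_{\mathcal K(v)}|\det(\sigma,\tau)|\,b_\sigma D_\tau\qquad(b\in R),\tag{3}$$
where every $D_\tau\ge d!$.

### Step 1: $r\ge2$ is impossible if $d$ is even or $r=2$

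Take a two-dimensional face of $R_+$, with support $S$. It spans the space $R_S$ of relations supported on $S$, so $|S|\le2d+2$. By the above, $|S|=2d+2$, and some $c\in R_S$ is negative on a set $I=\{i_0,\dots,i_d\}$ and positive on $J=\{j_0,\dots,j_d\}$.

Choose $a\in R_S$ strictly positive on $S$. If $r=2$, take $a_\rho=H_{\rho,dd}$. Use $(a,c)$ as a basis of $R_S$, and write $[\ ,\ ]$ for determinants in this basis and its dual. Then
$$[u_i,u_j]=a_ic_j-a_jc_i>0\qquad(i\in I,\ j\in J).$$
By the duality of complementary minors, the absolute determinant of the rays in $S\setminus\{i,j\}$ is $\kappa[u_i,u_j]$, for a constant $\kappa>0$.

Take $v=\sum_{l=0}^d l\,(c_{i_l}v_{i_l}+c_{j_l}v_{j_l})$. The expressions of $v$ in the rays of $S$ have coefficients
$$(l-s)c_\rho+\lambda a_\rho\qquad(\rho\in\{i_l,j_l\}),$$
with $s,\lambda\in\mathbb R$. Unless $\lambda=0$ and $s\in\{0,\dots,d\}$, there are $d+1$ coefficients of the same sign, one from each pair. Hence, after a small generic perturbation of $v$, the pairs of $\mathcal K(v)$ inside $S$ are exactly
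$$\sigma_s=\{i_0,\dots,i_{s-1},j_{s+1},\dots,j_d\},\qquad \tau_s=\{j_0,\dots,j_{s-1},i_{s+1},\dots,i_d\}\qquad(0\le s\le d).$$

Restrict $Q$ to $R_S\times R_S$. Since $[u_i,u_j][p,q]=p_iq_j-p_jq_i$, the sum telescopes:
$$[p,q]\,Q(p,q)=\kappa\,(p_Iq_J-p_Jq_I).\tag{4}$$

Write $p=p'a+p''c$ and $q=q'a+q''c$, and let $\Omega=\partial_{p'}\partial_{q''}-\partial_{p''}\partial_{q'}$ be Cayley's operator. Let $\ell$ be the largest even integer with $\ell\le d$.

At $p=q=a$, the value of $\Omega^{\ell+1}(p_Iq_J)$ is a nonempty sum of products of brackets $[u_i,u_j]$ and entries of $a$. It is positive. The value of $\Omega^{\ell+1}(p_Jq_I)$ is its negative, since $\ell+1$ is odd. On the other hand, for $\Psi$ of bidegree $(n,n)$, Euler's identity gives
$$\Omega([p,q]\Psi)=[p,q]\,\Omega\Psi+(2n+2)\Psi.$$
Applying this repeatedly to (4), we conclude that
$$(\Omega^\ell Q)(a,a)\ne0.\tag{5}$$

Now specialize (2). The $H_\rho$ with $\rho\in P$ are nondegenerate, so we may substitute for $dt$ in such a way that
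$$H_\rho(dt_\rho,d\bar x)=\sum_{k\le\ell}(a_\rho\alpha_k+c_\rho\beta_k)\,d\bar x_k,$$
with new anticommuting variables $\alpha_k,\beta_k$. Also set $dx_k=dy_k=0$ for $k\le\ell$. This kills $[\Delta_A]$, so $Q(\xi,\eta)=0$.

Extract the coefficient of $\prod_{k\le\ell}\alpha_k\,d\bar x_k\,\beta_k\,d\bar y_k$, multiplied by $dx_d\,d\bar x_d\,dy_d\,d\bar y_d$ if $d$ is odd. Each $k\le\ell$ contributes one application of $\Omega$, because exchanging $\alpha_k$ and $\beta_k$ changes the sign. If $d$ is odd, then $r=2$, and $d\bar x_d$ occurs in $\xi_\rho$ only in the term $a_\rho\,dx_d\,d\bar x_d$; likewise for $y$. In both cases the coefficient is $(\Omega^\ell Q)(a,a)$. This contradicts (5).

### Step 2: $r\ge3$ is impossible if $d$ is odd

The linear relations among the $u_\rho$ have coefficients $\langle m,v_\rho\rangle$. Since any $2d+1$ rays span, a nonzero relation involves at least $r\ge3$ of the $u_\rho$. So no two of them are proportional.

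**Claim.** For each $d$-subset $\sigma\subset P$ there is a generic $v$ such that $\mathcal K(v)$ contains at least $d+1$ pairs $(\sigma,\tau)$.

Choose a strictly positive $a\in R$. The $d+r$ points $u_\rho/a_\rho$, for $\rho\notin\sigma$, are distinct. They span an affine space of dimension $r-1$, because the rays of $\sigma$ are independent. Lift them to a paraboloid and perturb the heights. The lower convex hull gives a triangulation using all the points. It has at least $d+1$ maximal simplices, because these are connected through facets and each step adds at most one vertex.

Let $w_\rho/a_\rho$ be the heights. For each maximal simplex $\pi$ there is $p\in R$ such that $w_\rho-p_\rho$ is zero on $\pi$ and positive on $\tau=P\setminus(\sigma\cup\pi)$. The rays of $\sigma\cup\tau$ form a basis of $N_{\mathbb R}$. For $\Lambda\gg0$, the vector
$$v=\sum_{\rho\in\sigma}\Lambda v_\rho-\sum_{\rho\notin\sigma}w_\rho v_\rho=\sum_{\rho\in\sigma}(\Lambda+p_\rho)v_\rho-\sum_{\rho\in\tau}(w_\rho-p_\rho)v_\rho$$
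is interior to all these cones $\operatorname{cone}\sigma-\operatorname{cone}\tau$. A small perturbation proves the claim.

Let $b$ generate an extreme ray of $R_+$. It has between $d+1$ and $2d+1$ nonzero entries. Let $\sigma$ index the $d$ largest. By (3) and the claim,
$$(d+1)!\ \le\ \varphi(b):=\frac{e_d(b)}{b_\sigma}\ \le\ \binom{|\operatorname{supp}b|}{d}\ \le\ \binom{2d+1}{d}.$$
This is false for $d\ge5$.

For $d=3$ it gives $24\le\varphi(b)\le35$ and $|\operatorname{supp}b|=7$. Scale $b$ to be primitive and integral, with entries $b_1\ge\dots\ge b_7>0$. We use two further facts.

* Any four entries have greatest common divisor 1, because the other three rays are part of a lattice basis.
* $\varphi(b)\ge6b_4$. Indeed, by Cramer's rule the determinant of $\sigma=\{1,2,3\}$ and $\tau=\{5,6,7\}$ is a nonzero multiple of $b_4$, and we can choose $v$ so that this pair occurs in (3).

Thus $b_4\le5$. Suppose $b_4\ge2$, so that at most three entries equal $b_4$. The function $\varphi$ is homogeneous of degree zero, decreasing in $b_1,b_2,b_3$ and increasing in the other entries.

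If $b_4=5$, then $\varphi(b)\le\varphi(6,5,5,5,5,5,4)=29<30$. If $2\le b_4\le4$, then $\varphi(b)$ is at most one of
$$\varphi(5,5,5,4,4,4,3)=\tfrac{2718}{125},\quad \varphi(5,5,4,4,4,3,3)=22,\quad \varphi(5,4,4,4,3,3,3)=\tfrac{1762}{80},$$
all less than 24. Both cases are impossible, so $b_4=1$. As $\varphi(2,2,1,1,1,1,1)=35/2<24$, also $b_2=1$.

Now take the primitive generators $b,b'$ of a two-dimensional face of $R_+$. Its support has eight elements. On it, each of $b,b'$ has one zero entry and at most one entry larger than 1. So $b-b'$ has at most two entries of each sign, contradicting $(*)$.

### Step 3: $r=1$

Let $a$ be the primitive positive relation, and let $N'\subseteq N$ be the lattice generated by $P$. The cones with rays in $P$ define an open set $X^\circ\supseteq A$. They are smooth for both lattices, so they also define an étale cover $X'\to X^\circ$ with group $\Gamma=N/N'$. Here $X'$ is a smooth open subset of the weighted projective space $\mathbb P(a)$.

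Let $A'$ be a component of the inverse image of $A$. It is an abelian variety. Put $h=\mathcal O(1)$ and $\chi=h^0(A',h)\ge1$. Since $h^{2d}=1/\prod a_\rho$, the self-intersection formula reads $(d!\chi)^2\prod a_\rho=d!\chi\,e_d(a)$. That is,
$$d!\,\chi=e_{d+1}(1/a_\rho).$$

Let $k$ be the number of weights equal to 1. The corresponding coordinates are linearly independent on $A'$, by Lemma 4 applied to the smooth locus of $\mathbb P(a)$. So $\chi\ge k$, and
$$d!\max(k,1)\ \le\ g(k):=e_{d+1}(\underbrace{1,\dots,1}_{k},\underbrace{\tfrac12,\dots,\tfrac12}_{2d+1-k}).\tag{6}$$

Suppose $d\ge3$. Maclaurin's inequality bounds $g(k)$ by
$$\binom{2d+1}{d}\Big(\frac{2d+1+k}{4d+2}\Big)^{d+1},$$
an increasing convex function of $k$. At $k=1$ this is at most $\binom{2d+1}{d}(4/7)^{d+1}<d!$. At $k=2d+1$ it is $\binom{2d+1}{d}<d!(2d+1)$. Both inequalities hold for $d=3$ and persist, since the binomial coefficient grows by a factor less than 4 at each step. This contradicts (6).

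For $d=2$, the values $g(0),\dots,g(5)$ are $\frac54,\,2,\,\frac{25}8,\,\frac{19}4,\,7,\,10$. So $a=(1,1,1,1,1)$ or $a=(1,2,2,2,2)$. The latter is excluded because the first ray generator is primitive.

Thus $A'\subset\mathbb P^4$ has degree 10. It is the whole inverse image of $A$, since any two surfaces in $\mathbb P^4$ meet. The number $D_\rho^2=10/|\Gamma|$ is even, so $|\Gamma|$ is 1 or 5.

If $|\Gamma|=5$, the $D_\rho$ are principal polarizations. If two coordinates had the same $\Gamma$-weight, their divisors on $A$ would be linearly equivalent, hence equal. Then $A'$ would lie in a hyperplane, contrary to Lemma 4. So the weights are $0,1,2,3,4$.

### The converse

A polarization of type $(1,5)$ on a simple abelian surface is very ample, by Reider's theorem [BL, 10.4.1].

If $A$ is simple and principally polarized, take a connected cyclic étale cover $A'\to A$ of degree 5. The pulled-back polarization has type $(1,5)$, and its sections form the regular representation of $\mu_5$. So $A'$ embeds equivariantly in $\mathbb P^4$. It avoids the fixed points, because $\mu_5$ acts freely on $A'$. Hence $A$ embeds in the smooth locus of $\mathbb P^4/\mu_5$. ∎

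## 4. Proof of Theorem 2

Let $f=(f_i):A\to\prod\mathbb P^{n_i}$ be an embedding and put $h_i=f_i^*\mathcal O(1)$. Let $K_i$ be the abelian subvariety tangent to $\ker h_i$, and define
$$A_i=A/K_i,\qquad B_i=\Big(\bigcap_{j\ne i}K_j\Big)^0,\qquad r_i=\dim A_i,\qquad b_i=\dim B_i.$$
The map $f_i$ factors through a finite map on $A_i$, and it embeds $B_i$. In particular $B_i\cap K_i=0$. By Lemma 4 the image of $f_i$ lies in no hyperplane, so $r_i\ge1$ and
$$\deg A_i:=\int_{A_i}h_i^{r_i}\ \ge\ r_i!\,(n_i+1).\tag{7}$$

### 4.1 The multidegrees

Put $\mathbf n=(n_i)$. Call a multi-index $\alpha$ with $|\alpha|=d$ *admissible* if the intersection number $h^\alpha$ on $A$ is nonzero.

Apply Corollary 6 with $h_i$ replaced by $\lambda_ih_i$, and compare coefficients of $\lambda^\alpha$. For admissible $\alpha$ this gives
$$h^{\mathbf n-\alpha}=\prod_i\binom{n_i+1}{\alpha_i}.\tag{8}$$
In particular, $\mathbf n-\alpha$ is admissible too.

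For any ordering of the factors, put $F_0=A$ and $F_j=(K_1\cap\dots\cap K_j)^0$. Let $Q_j=F_{j-1}/F_j$ and $\beta_j=\dim Q_j$. The map $Q_j\to A_j$ is finite, and successive integration gives
$$h^\beta=\prod_jq_j,\qquad q_j=\int_{Q_j}h_j^{\beta_j}>0.\tag{9}$$
Putting $i$ first gives $\beta_i=r_i$, and putting it last gives $\beta_i=b_i$. Every admissible $\alpha$ satisfies $b_i\le\alpha_i\le r_i$, because the other $h_j$ come from $A/B_i$. The symmetry $\alpha\mapsto\mathbf n-\alpha$ therefore gives
$$r_i+b_i=n_i.$$

### 4.2 The degree of each factor

**Proposition 7.** $\displaystyle\deg A_i=\frac{n_i+1}{r_i+1}\binom{2r_i}{r_i}.$

*Proof.* Drop the index $i$ and put $s=r-b$, so that $n=2b+s$. Let $g:A\to Y$ be the map to the product of the other factors. Put
$$\Theta=(g\times g)^*[\Delta_Y],\qquad C=\int_Ah^b\,g^*c_{d-b}(Y).$$
Multiply (8) by $h^\alpha$ and sum over $\alpha$ with $\alpha_i=b$. This gives
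$$\int_{A\times A}\Theta\,h(x)^b\,h(y)^r=\binom{n+1}{b}\,C>0.\tag{10}$$

The class $h(y-x)^r$ is $\deg A_i$ times the class of $\{y-x\in K\}$. On that subvariety, the inverse image of $\Delta_Y$ is $\Delta_A$ as a scheme, because $f$ is an embedding. The excess bundle is $g^*T_Y$ modulo a trivial subbundle, and has rank $d-b$. Hence
$$\int_{A\times A}\Theta\,h(x)^b\,h(y-x)^r=(\deg A_i)\,C.\tag{11}$$

We compute the ratio of these two integrals. Choose an $h$-orthogonal splitting $V=T_0B\oplus W\oplus T_0K$, and write $h=h_B+h_W$ with $h_W=\sum_{l=1}^sdx_l\,d\bar x_l$. The form $\Theta$ involves no coordinates along $B$. So in both integrals the volume form of $B\times B$ must be supplied by $h_B(x)^bh_B(y)^b$. Put
$$\Theta'=\Theta\,h_B(x)^bh_B(y)^b,\qquad \prod_{l=1}^s(\lambda\,dx_l+dy_l)=\sum_k\lambda^k\psi_k,\qquad a_k=\int\Theta'\,\psi_k\bar\psi_k.$$
The form $\Theta'$ is a sum of products of a $(p,p)$-form in $x$ and a $(q,q)$-form in $y$. So $\int\Theta'\psi_k\bar\psi_l=0$ for $k\ne l$. The ratio of (11) to (10) is therefore
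$$\frac{\int\Theta'\,h_W(y-x)^s}{\int\Theta'\,h_W(y)^s}=\frac{a_0+\dots+a_s}{a_0}.$$

Apply (2) with $t_\rho=t\in W$ for the rays of the $i$-th factor, and $t_\rho=0$ for the others. Its left side is $\Theta\sum_{j=0}^n\xi^j\eta^{n-j}$, where
$$\xi=h(x)+\sum_l dt_l\,d\bar x_l,\qquad \eta=h(y)+\sum_l dt_l\,d\bar y_l.$$
Take the coefficient of $dt_1\cdots dt_s$, multiply by $\sum\lambda^k\psi_k$, and integrate over $A\times A$.

On the left, the $2b$ factors without a $dt$ must supply $h_B(x)^bh_B(y)^b$. So the term $j=b+k$ contributes $(b+k)!\,(b+s-k)!\,a_k\lambda^k$, up to a nonzero constant independent of $k$. On the right, the factor $[\Delta_A]$ makes the result a constant multiple of $(1+\lambda)^s$. Thus
$$\frac{a_k}{a_0}=\binom sk\binom n{b+k}\Big/\binom nb.$$
By Vandermonde's identity these numbers sum to $\binom{2r}{r}\big/\binom nb$. Multiplying by $\binom{n+1}{b}$ proves the proposition. ∎

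The Catalan number $\frac1{r+1}\binom{2r}{r}$ is less than $r!$ for $r\ge3$, and equals $r!$ for $r=1,2$. Comparing with (7), we get $r_i\le2$, and $A_i\to\mathbb P^{n_i}$ is given by a complete linear system of degree $r_i!(n_i+1)$. Also $r_i\le n_i\le2r_i\le4$.

### 4.3 Proof of (b)

Since $\sum(2\beta_j-n_j)=0$, equations (8) and (9) give, for every ordering,
$$\prod q_j=\prod T_j,\qquad T_j=2^{2\beta_j-n_j}\binom{n_j+1}{\beta_j+1}.\tag{12}$$
When $\beta_j=r_j$, let $\mu_j$ be the degree of the isogeny $Q_j\to A_j$. When $\beta_j=b_j$, we have $Q_j\cong B_j$, which is embedded by $f_j$. The possibilities are as follows.

| $(r_j,n_j)$ | $\beta_j$ | $T_j$ | $q_j$ |
|---|---|---|---|
| $(1,1)$ | 0 | 1 | 1 |
| $(1,1)$ | 1 | 2 | $2\mu_j$ |
| $(1,2)$ | 1 | 3 | $3\mu_j$ |
| $(2,2)$ | 0 | $3/4$ | 1 |
| $(2,2)$ | 1 | 3 | $\ge2$ |
| $(2,2)$ | 2 | 4 | $6\mu_j$ |
| $(2,3)$ | 1 | 3 | $\ge3$ |
| $(2,3)$ | 2 | 8 | $8\mu_j$ |
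| $(2,4)$ | 2 | 10 | $10\mu_j$ |

Let $\nu:\mathbb Q_{>0}\to\mathbb Z$ be the homomorphism with value 1 on every prime. In every row $\nu(q_j)\ge\nu(T_j)$, and in the fourth row the inequality is strict. A factor of type $(2,2)$, placed last, would give the fourth row and contradict (12). So that type does not occur.

In the remaining rows $q_j\ge T_j$, so (12) forces equality. Thus **every $\mu_j$ is 1, and $B_j$ has degree 3 whenever $n_j=3$.**

Put $E_j=A_j/B_j$. It is zero when $n_j$ is even, and an elliptic curve when $n_j$ is odd. In the odd case $A_j$ is a block over $E_j$.

Each $B_j$ injects into $A_j$ and maps to zero in the other $A_l$. So $\prod B_j$ embeds in $A$. With $Z=A/\prod B_j$ we get
$$A=Z\times_{\prod E_j}\prod A_j,$$
since both sides are extensions of $Z$ by $\prod B_j$. The even factors therefore split off, as cubics and Horrocks–Mumford surfaces. The dimension of $Z$ is $d-\sum b_j$, half the number of odd factors. Also $Z$ injects into $\prod E_j$, because $A$ injects into $\prod A_j$.

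Let $\sigma$ be a basis, and order the factors with $\sigma$ first. The map $A\to\prod_\sigma A_j$ is surjective, so $\beta_j=r_j$ on $\sigma$. Counting dimensions, $\beta_j=b_j$ elsewhere. Since every $\mu_j=1$, the kernel of this map is connected. It surjects onto the finite group $\ker p_\sigma$, so $p_\sigma$ is an isomorphism.

Finally, $\mathbf n-\beta$ is admissible and has entries $r_j$ on $\sigma^c$. So $A\to\prod_{\sigma^c}A_j$ is surjective, and $\sigma^c$ is a basis too. Hence $Z$ is a self-dual system. ∎

### 4.4 Proof of (c) and (a)

A morphism from a projective variety is an embedding exactly when it contracts no subscheme of length two.

**Lemma 8.** *Let $(A',\pi,f)$ be a block over $E$, with $f$ birational onto its image in the surface case. There is a finite set $C\subset E$ such that $\pi$ maps every length-two subscheme contracted by $f$ isomorphically onto a divisor whose sum lies in $C$.*

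*Proof.* For a double cover of $\mathbb P^1$ this is clear.

In the surface case, $(L-B)^2=2$ and $(L-B)L=5$, so $L-B$ is ample. Hence $H^0(L)$ surjects onto the sections of $L$ on every fibre of $\pi$. So $f$ is a morphism that embeds each fibre as a plane cubic. In particular, $\pi$ contracts no length-two subscheme that $f$ contracts.

The length-two subschemes contracted by $f$ form a closed family $\mathcal C$. It has dimension at most one, because $f$ is finite and birational and $df$ has rank at least one everywhere.

For $c\in E$, let $\phi_c:E\to\mathbb P^1$ be the double cover whose fibres have sum $c$. The map $(\phi_c\pi,f):A'\to\mathbb P^1\times\mathbb P^3$ contracts exactly those members of $\mathcal C$ whose image has sum $c$. For general $c$ these are finite in number. The double point formula [F, Theorem 9.3] counts them with positive multiplicities, and gives
$$2\cdot6\cdot8-(8\cdot6+6\cdot8)=0.$$
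So the sum map $\mathcal C\to E$ misses a general point, and has finite image. ∎

*The embedding.* Translating the $f_j$ translates the sets $C_j$ of Lemma 8 independently. For general translations, the finite set $\prod_{j\in S}C_j$ therefore misses $p_S(Z)$, for every $S$ such that $p_S$ is not surjective.

Suppose a length-two subscheme $\zeta\subset A_0$ is contracted by all the $f_j$. Let $S$ be the set of $j$ such that $\zeta$ is not contracted in $A_j$. It is nonempty. By Lemma 8, it is also the set of $j$ such that $\zeta$ is not contracted in $E_j$.

If $S$ missed a basis, then $\zeta$ would be contracted in $Z$, and $S$ would be empty. So $S$ meets every basis. Since complements of bases are bases, $S$ lies in no basis, and $p_S$ is not surjective. But the sum of the image of $\zeta$ in $Z$ maps into $\prod_SC_j$. This is a contradiction.

*Existence of birational surface blocks.* Given $E$, choose an elliptic curve $B$ not isogenous to it. Give $B\times E$ the product polarization of degrees 3 and 12. Choose an isomorphism $B[3]\to E[3]$ whose graph is isotropic for the commutator pairing, and let $A'$ be the quotient by this graph. The polarization descends to $L$ with $L^2=72/9=8$ and $L\cdot B=3$. Moreover $A'/B\cong E$.

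Suppose $f$ is not birational. Its image is nondegenerate and contains smooth plane cubics, so it is a quartic, covered twice. The plane of one of these cubics contains a residual line. So $A'$ contains an irreducible curve of $L$-degree at most 2, which is elliptic by the Hodge index theorem. But the elliptic curves on $A'$ have degree 3 or 12. This proves (c).

For (a), necessity was shown in §4.2. For sufficiency, pair off the odd factors, apply (c) to a diagonal $E\subset E\times E$ for each pair, and take products with cubics and Horrocks–Mumford surfaces. ∎

### 4.5 Proof of (d)

The differentials $dp_j$ represent a matroid. Its connected components decompose the system as a product, so assume it is connected.

Use a basis to identify $Z$ with $\prod_\sigma E_j$. By basis exchange, every nonzero component of every other $p_j$ is an isomorphism. So all the $E_j$ are isomorphic to one curve $E$. The system is then given by a matrix $(I\mid M)$ over $\operatorname{End}(E)$ whose minors are all zero or units.

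Suppose $E\not\cong E_\omega$, so that the units lie in $\{\pm1,\pm i\}$. We recall Camion's argument that $M$ can then be made real by scaling its rows and columns, and is determined up to such scaling by its zero pattern.

Scale the entries on a spanning tree of the bipartite support graph to 1. Among the undetermined edges, choose one whose ends are closest in the graph already determined. It closes a chordless cycle. If its entry is $x$, the minor of that cycle is $\pm1\pm x$. This cannot be a unit, so it vanishes, and $x=\pm1$ is determined. Continue in this way.

Let $U\subset\mathbb R^{2m}$ be the row space of $(I\mid M)$. Its orthogonal complement is the row space of $(I\mid-(M^{T})^{-1})$, whose minors are also $0$ or $\pm1$. By self-duality the two matrices have the same bases, hence the same zero pattern. So $U^\perp=DU$ for a diagonal matrix $D$ of signs.

Thus $U$ is an $m$-dimensional isotropic subspace for $D$. It is therefore the graph of an orthogonal map from the positive coordinates to the negative ones. The positive coordinates form a basis, so this map is integral, hence a signed permutation. Connectedness forces $m=1$.

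Over $E_\omega$, the four maps
$$x,\qquad y,\qquad x+y,\qquad x-\omega y$$
on $E_\omega^2$ have unit $2\times2$ minors, so they form an indecomposable system of dimension 2.

Given two systems over $E_\omega$, take their fibre product over one projection of each, and discard those two projections. A basis of the result comes from a basis of each system, exactly one of which contains the discarded projection. This description is closed under complements, and each such basis gives an isomorphism. So the result is a self-dual system. Its matroid is the 2-sum of the two matroids, which is connected when both are [O, §7.1]. Repeating with the example above gives every dimension. ∎

**Remark.** For the surface $E_\omega^2\subset(\mathbb P^1)^4$, Serre's construction applies because $H^2(K_X)=0$. It gives an analogue of the Horrocks–Mumford bundle, with $c_1=2\sum h_i$ and $c_2=4\sum_{i<j}h_ih_j$. This bundle is indecomposable: summands of multidegrees $(1+a_i)$ and $(1-a_i)$ would require $a_ia_j=-1$ for all $i\ne j$.

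## 5. Proof of Theorem 3

Both products contain such surfaces, by Theorem 2. Conversely, by Kleinschmidt's classification [Kl], $X$ is a $\mathbb P^t$-bundle over $\mathbb P^s$ with $s+t=4$. Its invariant divisors have classes $a$ (taken $s+1$ times) and $h+\kappa_ia$, where $0=\kappa_0\le\dots\le\kappa_t$. We have
$$a^{s+1}=0,\qquad \prod_i(h+\kappa_ia)=0,\qquad a^sh^t=1.$$

Assume $\kappa=\sum\kappa_i>0$, and let $A$ be totally nondegenerate. We write $(\ )_A$ for intersection numbers on $A$.

The classes $a$ and $h$ are effective and nonzero on $A$. Some positive combination of them is ample, so all positive combinations are, and $(ah)_A>0$. Corollary 6 lets us rescale $a$ and $h$ independently. Hence **$[A]$ and $c_2(X)$ have the same coefficient on each of $a^2,ah,h^2$ that is nonzero on $A$.**

**Case $s=3$.** The relation $h(h+\kappa a)=0$ contradicts the ampleness of $h+\kappa a$ on $A$.

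**Case $s=1$** (also in [S1]). Write $[A]=y\,ah+z\,h^2$. Here $c_2(X)=(8+3\kappa)ah+6h^2$, so $y=8+3\kappa$. Also $(ah)_A=z$ and $(h^2)_A=y-\kappa z$.

* If $(h^2)_A\ne0$, then $z=6$, and $(h^2)_A=8-3\kappa$ is positive and even. So $\kappa=2$, $\kappa_1=0$ and $h^0(A,h)=1$. Two coordinates of class $h$ are then linearly dependent on $A$, contrary to Lemma 4.
* If $(h^2)_A=0$, then $z=3+8/\kappa\in\{4,5,7,11\}$. But a general fibre of $A\to\mathbb P^1$ has degree $z$, and consists of at least two translates of an elliptic curve of degree at least 3. None of these four numbers is such a product.

**Case $s=2$.** Write $[A]=x\,a^2+y\,ah+z\,h^2$. Here
$$c_2(X)=(3+3\kappa+\kappa_1\kappa_2)\,a^2+(9+2\kappa)\,ah+3h^2,$$
so $y=9+2\kappa$. Moreover
$$(a^2)_A=z,\qquad (ah)_A=y-\kappa z,\qquad (h^2)_A=x-\kappa y+(\kappa^2-\kappa_1\kappa_2)z.$$
If $(h^2)_A\ne0$, then $z=3$, whereas $(a^2)_A$ is even. So $(h^2)_A=0$.

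* If $z\ne0$, then $x=3+3\kappa+\kappa_1\kappa_2$, and $z\ge6$ because $h^0(A,a)\ge3$. Now $y>\kappa z$ gives $\kappa\le2$. For $(\kappa_1,\kappa_2)=(0,1),(1,1),(0,2)$, the equation $(h^2)_A=0$ gives $z=5,\ 16/3,\ 17/4$ respectively. All are impossible.
* If $z=0$, then $A\to\mathbb P^2$ contracts the translates of an elliptic curve. The invariant vector field along them is a nowhere vanishing section of the rank-two bundle $T_{X/\mathbb P^2}|_A$. But the second Chern class of that bundle is $2\kappa(ah)_A>0$.

So $\kappa=0$, and $X$ is one of the two products. ∎

## References

[B] Ch. Birkenhake, *Abelian threefolds in products of projective spaces*, Abh. Math. Sem. Univ. Hamburg 65 (1995), 113–121.

[BL] Ch. Birkenhake, H. Lange, *Complex Abelian Varieties*, Springer.

[BlS] S. Bloch, V. Srinivas, *Remarks on correspondences and algebraic cycles*, Amer. J. Math. 105 (1983), 1235–1253.

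[BS] Th. Bauer, T. Szemberg, *Abelian threefolds in $(\mathbb P_2)^3$*, in *Abelian Varieties*, de Gruyter, 1995, 19–23.

[C] D. Cox, *The functor of a smooth toric variety*, Tôhoku Math. J. 47 (1995), 251–262.

[F] W. Fulton, *Intersection Theory*, Springer, 1984.

[FG] L. Fuentes García, *A note on abelian varieties embedded in quadrics*, arXiv:math/0304479.

[FS] W. Fulton, B. Sturmfels, *Intersection theory on toric varieties*, Topology 36 (1997), 335–353.

[H] K. Hulek, *Abelian surfaces in products of projective spaces*, Lecture Notes in Math. 1417, Springer, 129–137.

[HM] G. Horrocks, D. Mumford, *A rank 2 vector bundle on $\mathbb P^4$ with 15,000 symmetries*, Topology 12 (1973), 63–81.

[K] T. Kajiwara, *Abelian surfaces in projective toric 4-folds*, Arch. Math. 86 (2006).

[Kl] P. Kleinschmidt, *A classification of toric varieties with few generators*, Aequationes Math. 35 (1988), 254–266.

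[L] H. Lange, *Abelian surfaces in $\mathbb P^1\times\mathbb P^3$*, Arch. Math. 63 (1994), 80–84.

[M] D. Mumford, *Rational equivalence of 0-cycles on surfaces*, J. Math. Kyoto Univ. 9 (1969), 195–204.

[O] J. Oxley, *Matroid Theory*, Oxford University Press.

[S1] G. K. Sankaran, *Abelian surfaces in toric 4-folds*, arXiv:math/9804107.

[S2] G. K. Sankaran, *Numerical obstructions to abelian surfaces in toric Fano 4-folds*, Kodai Math. J. 31 (2008), 1–20.

[Sa] H. Sato, *Remarks on abelian surfaces in nonsingular toric Fano 4-folds*, arXiv:math/0201257.

[V] A. Van de Ven, *On the embedding of abelian varieties in projective spaces*, Ann. Mat. Pura Appl. 103, 127–129.
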